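\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{opprob}{Open Problem}

\title{Frank numbers of graphs of arbitrary odd edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arc of a $k$-arc-connected digraph is \emph{deletable} if the digraph remains $k$-arc-connected without it. Let $F(k)$ be the least number of $k$-arc-connected orientations that suffice, in every $(2k+1)$-edge-connected graph, to make each edge deletable at least once. H\"orsch and Szigeti asked how large this number is and whether it is bounded independently of $k$. We show that its growth is polynomial and sublinear: $k^{0.539}\le F(k)\le k^{0.602}$ for all large $k$. The polynomial growth is caused by nontrivial minimum cuts. For essentially $(2k+2)$-edge-connected graphs, we prove that the corresponding number is $\Theta(\log k)$.
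\end{abstract}

\section{Introduction}

By a theorem of Nash-Williams, edge-connectivity $2k$ is exactly what a graph needs in order to have a $k$-arc-connected orientation. We study what is gained from one further unit of edge-connectivity.

Graphs are finite and may have parallel edges. Loops are discarded whenever they arise. Let $G=(V,E)$ be a graph. A set $X\subseteq V$ is \emph{proper} if $\emptyset\ne X\ne V$. We write $\delta(X)$ for the set of edges with exactly one end in $X$, $d(X)$ for its size, and $d(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The \emph{sides} of the cut $\delta(X)$ are $X$ and $V-X$. The graph $G/X$ arises by contracting $X$ to one vertex. A vertex is \emph{odd} or \emph{even} according to its degree. A set $Y$ \emph{splits} $X$ if $X\cap Y$ and $X-Y$ are nonempty. The sets $X$ and $Y$ \emph{cross} if their four \emph{corners} $X\cap Y$, $X-Y$, $V-(X\cup Y)$, $Y-X$ are nonempty; corners are adjacent or opposite according to this cyclic order. A $(2k+1)$-edge-connected graph is \emph{essentially $(2k+2)$-edge-connected} if each cut of size $2k+1$ has a side with only one vertex. For a vector $b$ on $V$ we put $b(X)=\sum_{v\in X}b(v)$, and $\chi_v$ is the unit vector of $v$.

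Each edge of $G$ gives two opposite \emph{arcs}, and an \emph{orientation} chooses one of them. An orientation $D$ is \emph{$k$-arc-connected} if at least $k$ arcs enter every proper set. An arc $a$ of $D$ is \emph{deletable} if $D-a$ is $k$-arc-connected. For a $(2k+1)$-edge-connected graph $G$, let $f_k(G)$ be the least number of orientations of $G$ such that every edge is a deletable arc in one of them. Let $F(k)$ be the supremum of $f_k(G)$ over all these graphs.
\medskip

Following a question of Frank, H\"orsch and Szigeti \cite{HS} introduced $f_1$ as the \emph{Frank number} and proved $3\le F(1)\le7$. The upper bound was lowered to $5$ by Bar\'at and Bl\'azsik \cite{BB} and to $4$ by Goedgebeur, M\'a\v{c}ajov\'a and Renders \cite{GMR}. Much less is known for general $k$. DeVos, Johnson and Seymour \cite{DJS} showed that the edges of a $(2k+1)$-edge-connected graph can be partitioned into a number of sets depending only on $k$, each of which has a $2k$-edge-connected complement. As noted in \cite{HS}, this makes $F(k)$ finite. Such a partition needs $2k+1$ sets as soon as there is a cut of size $2k+1$, so this method cannot give a sublinear bound. H\"orsch and Szigeti \cite[Open Problem 1]{HS} asked for the number of orientations needed for general $k$, and especially whether an absolute constant suffices.

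We show that no constant suffices, and that the answer lies strictly between the constant and the linear order. Our upper bound is the following.

\begin{theo}\label{upper}
$F(k)=O(k^{\gamma}\log^3k)$, where $\gamma=1-(\log_32)^2=0.6019\ldots$
\end{theo}

It is proved in \cite{HS} that $f_1(G)\le3$ if $G$ is essentially $4$-edge-connected. For the analogous class with general $k$, we determine the order of magnitude.

\begin{theo}\label{ess}
Every essentially $(2k+2)$-edge-connected graph $G$ satisfies $f_k(G)=O(\log k)$. The graph $K_{2k+2}$ belongs to this class and satisfies $f_k(K_{2k+2})\ge\log_2(2k+2)$.
\end{theo}

Nested minimum cuts force many more orientations.

\begin{theo}\label{lower}
$F(k)=\Omega(k^{\alpha})$, where $\alpha=1-\log2/\log(9/2)=0.5391\ldots$ This holds already for $(2k+1)$-regular graphs with at most $4k+2$ vertices.
\end{theo}

All implied constants are absolute. We do not determine the exact exponent of $F(k)$.

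The main ingredient of the upper bounds is Theorem \ref{clean}. In the absence of nontrivial minimum cuts, it gives logarithmically many orientations that are $(k+1)$-arc-connected except for local obstructions, and that between them serve every edge. The closest result we know is due to Kobayashi \cite[Proposition 5.1]{Kob}, from his work on reconfiguring orientations. Under an additional assumption on two-element sets, he constructs a single orientation with at least $k+1$ arcs in each direction across every nontrivial cut. We need to prescribe the signs of many vertices, and for this we use a rounding theorem of Jafari \cite{Jaf}.

Section \ref{prel} collects the tools. In Section \ref{secess}, we prove Theorems \ref{clean} and \ref{ess}. Theorem \ref{upper} is proved in Section \ref{secgen}. Section \ref{seclow} contains the proof of Theorem \ref{lower} and can be read on its own. We close with open problems in Section \ref{conc}.

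\section{Preliminaries}\label{prel}

Throughout the paper, $r=2k+1$. A \emph{terminal} is a vertex of degree $r$. A \emph{flow} is a real function $\varphi$ on the arcs of a graph that takes opposite values on opposite arcs. Its \emph{boundary} $\partial\varphi(v)$ is the sum of $\varphi$ over the arcs leaving $v$.

\subsection{Previous results}

We need the orientation theorem of Nash-Williams \cite{NW}, the splitting theorem of Mader \cite{Mad} and the circulation theorem of Hoffman \cite{Hof}, in the following forms.

\begin{theo}\label{nw}
Every $2k$-edge-connected graph has a $k$-arc-connected orientation.
\end{theo}

\begin{theo}\label{mader}
Let $v$ be a vertex of a connected graph that has degree $2$ or at least $4$ and is incident to no bridge. Then some two edges $xv,vy$ can be replaced by an edge $xy$ without changing the edge-connectivity between any two vertices other than $v$.
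\end{theo}

\begin{theo}\label{hoff}
Let $c\ge0$ be capacities on the arcs and $l\le u$ bounds on the vertices. There is a flow $\varphi\le c$ with $l\le\partial\varphi\le u$ if and only if, for every $Z\subseteq V$, the arcs leaving $Z$ have total capacity at least $l(Z)$ and the arcs entering $Z$ have total capacity at least $-u(Z)$.
\end{theo}

The next result is due to Jafari \cite[Section 3]{Jaf}, who derives it from a lemma of Alon, Buci\'c and Davies. His error bound is $1/(2\tau)$, where $\tau>\lambda/2$ is the fractional spanning tree packing number.

\begin{theo}\label{jaf}
Let $\varphi$ be a flow in a $\lambda$-edge-connected graph, $\lambda\ge2$. There are an integer flow $\zeta$ and a flow $\psi$ with $\partial\psi=0$ such that $|\varphi-\psi-\zeta|<1/\lambda$ on every arc.
\end{theo}

We also use the local lemma \cite{AS}: finitely many events of probability at most $p$, each mutually independent of all but at most $\Delta$ others, can be avoided simultaneously if $\mathrm{e}p(\Delta+1)\le1$.

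\subsection{Preparatory results}

The \emph{excess} of a proper set $X$ in an $r$-edge-connected graph is $j(X)=d(X)-2k\ge1$. If $Y$ splits $X$, then $2d(X\cap Y,X-Y)\ge2r-d(X)$. Hence
\begin{equation}\label{split}
\text{if $j(X)\le3$ and $Y$ splits $X$, then at least $k$ edges of $\delta(Y)$ lie inside $X$.}
\end{equation}
By submodularity, opposite corners $A,C$ of crossing sets $X,Y$ satisfy
\begin{equation}\label{corner}
j(A)+j(C)\le j(X)+j(Y).
\end{equation}

\begin{prop}\label{reg}
Let $H$ be $r$-edge-connected and let $T\neq\emptyset$ be its set of odd vertices. There is an $r$-regular $r$-edge-connected graph $H^*$ on $T$ with $d_{H^*}(Y\cap T)\le d_H(Y)$ for all $Y$.
\end{prop}

\begin{proof}
Use Theorem \ref{mader} to isolate and remove the even vertices one after another, and then to reduce all degrees to $r$. No step increases a cut.
\end{proof}

\begin{prop}\label{round}
Let $H$ be $\lambda$-edge-connected, $\lambda\ge 2$, and let $y$ be a real vector on its vertices with integer sum. There is an integer vector $a$ with the same sum such that $|a(Y)-y(Y)|<d(Y)/\lambda$ for every proper $Y$.
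\end{prop}

\begin{proof}
Write $y=a_0+\partial\varphi$ with $a_0$ integer, apply Theorem \ref{jaf}, and put $a=a_0+\partial\zeta$.
\end{proof}

An \emph{imbalance} of a graph is an integer vector $b$ with $b(V)=0$ and $b(v)\equiv d(v)\pmod2$ for all $v$. The imbalance of an orientation is the vector of out-degrees minus in-degrees. An imbalance induces one on every contraction, by summation. Put
\[
\rho(Y)=\rho_b(Y)=\tfrac12\bigl(d(Y)-b(Y)\bigr).
\]
This integer is the number of arcs entering $Y$ in any orientation with imbalance $b$. For all $X,Y$,
\begin{equation}\label{sub}
\rho(X)+\rho(Y)=\rho(X\cap Y)+\rho(X\cup Y)+d(X-Y,Y-X).
\end{equation}
We call $b$ \emph{feasible} if $\rho(Y)\ge k$ for all proper $Y$. In that case $-b$ is feasible too, and $b(X)=\pm1$ whenever $d(X)=r$. In particular, each terminal is \emph{positive} or \emph{negative}. An arc $uv$ is \emph{good} for a feasible $b$ if $\rho(Y)\ge k+1$ whenever $v\in Y$ and $u\notin Y$. A good arc is deletable in every orientation with imbalance $b$ that contains it. Finally, $b$ is \emph{$\varepsilon$-thin} if $|b(Y)|\le\varepsilon d(Y)$ for all $Y$.

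The following uncrossing argument is standard; compare \cite[Lemma 2.2]{Kob}.

\begin{prop}\label{glue}
Let $X$ be proper with $d(X)\le r$. If an imbalance $b$ of $G$ is feasible on $G/X$ and on $G/(V-X)$, then it is feasible. An arc that is good in each of these contractions in which it appears is good in $G$.
\end{prop}

\begin{proof}
We may assume $\rho(X)=k$. A set $Y$ that does not cross $X$ defines a cut of one of the contractions. If $Y$ crosses $X$, then \eqref{sub} gives $\rho(Y)\ge k$. For the second statement, note that an arc $uv$ is good exactly when $b-\chi_u+\chi_v$ is feasible after its edge is deleted, and apply the first statement.
\end{proof}

A \emph{fractional orientation} is a flow $\varphi$ with $|\varphi|\le1$. An arc $a$ is \emph{usable} in it if $\varphi(a)\ge-0.9$.

\begin{prop}\label{twenty}
If the boundary of a fractional orientation is an imbalance $b$, then there are $20$ orientations with imbalance $b$ such that each usable arc belongs to one of them.
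\end{prop}

\begin{proof}
Fix a reference orientation with incidence matrix $I$ and put $x=(1+\varphi)/2$ on its arcs. Then $Ix$ is integer. As $I$ is totally unimodular, each entry of $20x$ can be rounded up or down so that the resulting vector $x'$ satisfies $Ix'=20Ix$. By the integer decomposition property of totally unimodular systems \cite{BT}, $x'$ is a sum of $20$ zero-one vectors $x_i$ with $Ix_i=Ix$. They describe the required orientations.
\end{proof}

\section{Essentially $(2k+2)$-edge-connected graphs}\label{secess}

In this section and the next, $k$ is larger than a suitable absolute constant. The remaining values of $k$ are covered by \cite{DJS}.

A \emph{thick pair} is a set of two terminals joined by exactly $k$ edges; it has excess $2$. A \emph{rooted graph} is an essentially $(2k+2)$-edge-connected graph $H=(V,E)$ with a \emph{root} $z$ of degree $2k+2$ such that $V-z$ is not a thick pair. A feasible imbalance is \emph{clean} if, for every proper $Y$ with $\rho(Y)=k$, either $Y$ consists of positive terminals or $V-Y$ consists of negative terminals. If $b$ is clean, then so is $-b$.

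\begin{theo}\label{clean}
Every rooted graph has a family of $O(\log k)$ clean $\frac1{2000}$-thin imbalances such that each arc is good for one of them.
\end{theo}

We first treat graphs with no significant cut of excess $2$, then prove Theorem \ref{clean}, and finally derive Theorem \ref{ess}.

\subsection{Irreducible case}

A rooted graph is \emph{irreducible} if every cut of excess at most $2$ has a side that is a singleton or a thick pair. A clean imbalance is \emph{polar} if $V-z$ has a partition into sets $P,Q$ with $\rho_b(P)=\rho_{-b}(Q)=k$. In that case $P$ consists of positive and $Q$ of negative terminals. Put $\eta=10^{-5}$.

\begin{lemma}\label{irr}
There is an absolute constant $N$ with the following property. The odd vertices of an irreducible rooted graph $H$ can be colored with $N$ colors so that, for any two disjoint monochromatic sets $S^+,S^-$, some clean, non-polar imbalance $b$ equals $1$ on $S^+$, $-1$ on $S^-$ and $0$ on the even vertices, and satisfies
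\begin{equation}\label{six}
|b(Y)|\le6d(Y)/r+\eta j(Y)\quad\text{for every proper }Y.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $V-z$ consists of at most six terminals, and hence of four or six. Every assignment of $\pm1$ to them with sum zero is clean and satisfies \eqref{six}. Indeed, $b(Y)\le3$, and $b(Y)\ge j(Y)$ with $Y\subseteq V-z$ forces $Y$ to consist of $j(Y)$ positive terminals. If $b$ is polar, then $d(P,Q)\le k+2$. Two different such bipartitions would divide $V-z$ into four nonempty parts, giving $4r\le r+1+4(k+2)$, which is false. So we give all terminals different colors and avoid the at most one polar bipartition. From now on we exclude this case.

Rounding will take care of all cuts of excess at least $4$. Most of the work concerns cuts of excess $3$. Let $\mathcal O$ be the family of sets of excess $3$ such that both sides contain at least three odd vertices and neither side is a set of three terminals. A thick pair $B$ is a \emph{link} if there are sets $A,C$ of excess $3$ such that $A,B,C$ are disjoint and $A\cup B,\,C\cup B\in\mathcal O$. Then $d(A,B)=d(B,C)=k+1$, so every edge of $\delta(B)$ ends in $A\cup C$.

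\begin{claim}\label{link}
Let $B=\{w,w'\}$ be a link, $w\in Y$ and $w'\notin Y$. If $d(w,Y-w)>k$ and $d(w',V-Y-w')>k$, then $d(Y)\ge3k$. No member of $\mathcal O$ splits a link, and distinct links are disjoint.
\end{claim}

\begin{proof}
If $w$ had no neighbor in $C$, then $A+w$ would have excess $2$. As neither $A$ nor $C$ is a single terminal, this contradicts irreducibility. By symmetry, each of $w,w'$ has neighbors in both $A$ and $C$. Under the two inequalities, all neighbors of $w$ except $w'$ lie in $Y$, and all neighbors of $w'$ except $w$ lie outside $Y$. So $Y$ splits $A$, $B$ and $C$, and \eqref{split} gives $d(Y)\ge3k$.

If $Y\in\mathcal O$, then $Y-w$ and $V-Y-w'$ have even excess, which is at least $4$ by irreducibility. This gives the two inequalities, contradicting $d(Y)=2k+3$. Finally, another link meeting $B$ has its second vertex in $A\cup C$, so it is split by $C\cup B$ or by $A\cup B$.
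\end{proof}

Let $H_1$ arise from $H$ by contracting each link to an even vertex. It is irreducible. Let $T$ be its set of odd vertices, and define $\mathcal O_1$ for $H_1$ as $\mathcal O$ was defined for $H$. Members of $\mathcal O_1$ correspond to members of $\mathcal O$. We work in $H_1$ until further notice.

\begin{claim}\label{cross}
For $X,Y\in\mathcal O_1$, some corner of $X$ and $Y$ is disjoint from $T$.
\end{claim}

\begin{proof}
Suppose not. Two opposite corners $A,C$ have odd excess and the other two have even excess. By \eqref{corner}, one of the latter, say $B$, has excess $2$. It meets $T$, so it is a thick pair. As $A\cup B$ and $C\cup B$ lie in $\mathcal O_1$, neither $A$ nor $C$ is a single terminal. Now \eqref{corner} gives $j(A)=j(C)=3$. So $B$ is a link and would have been contracted.
\end{proof}

Assume for now that $|T|\ge4$, and let $H^*$ be obtained from $H_1$ by Proposition \ref{reg}. By Claim \ref{cross}, there is a tree $\mathcal T$ with leaf set $T$ and no node of degree $2$ whose non-pendant edges represent the bipartitions of $T$ given by $\mathcal O_1$. The \emph{branches} at an inner node $x$ are the subsets of $T$ in the components of $\mathcal T-x$. They have odd size, so there are at least four of them. We root $\mathcal T$ at an inner node.

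\begin{claim}\label{qvec}
There is a coloring of $T$ with $24$ colors such that the following holds. Let $S^+,S^-$ be disjoint monochromatic sets, with prescribed values in $[1,1.1]$ on $S^+$ and in $[-1.1,-1]$ on $S^-$. Then these values extend to a real vector $q$ on $T$ with sum zero such that
\begin{itemize}
\item[(a)] $|q(v)|\le0.9$ for $v\notin S^+\cup S^-$, and $|q(X\cap T)|\le0.9$ for $X\in\mathcal O_1$;
\item[(b)] $|q(Z)|\le9d_{H^*}(Z)/r$ whenever $Z$ is a union of branches at one node.
\end{itemize}
\end{claim}

\begin{proof}
For an inner node $x$, contract each branch at $x$ in $H^*$ and apply Proposition \ref{reg}. This gives an $r$-regular $r$-edge-connected graph $J_x$ on the neighbors of $x$. In this proof $d$ refers to $J_x$. Let $W$ be the set of the $m\ge3$ children of $x$.

Any $W'\subseteq W$ can be halved as follows. Apply Proposition \ref{round} to the vector that is $\frac12$ on $W'$ and $0$ elsewhere, after raising one entry in $W'$ to $1$ if $|W'|$ is odd. The error at each vertex is less than $1$, so we obtain a bipartition of $W'$. Each part $S$ has $|S|\le\lceil|W'|/2\rceil$ and $|S\cap Z|\le|W'\cap Z|/2+2d(Z)/r$ for all proper $Z$. Three rounds divide $W$ into eight classes $S$ with
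\[
|S|\le\lceil m/8\rceil\le m/3,\qquad |S\cap Z|\le|W\cap Z|/8+4d(Z)/r\quad\text{for proper }Z.
\]
Color each leaf by its class and by the depth of its parent modulo $3$.

Given $S^+$ and $S^-$, shift the depths so that no node of depth $0$ modulo $3$ has a child in $S^+\cup S^-$. We assign to each node the total of $q$ on the leaves below it, working downwards from the value $0$ at the root. The unprescribed children of a node of depth $0,1,2$ modulo $3$ will get absolute value at most $\tau=0.3,\,0.7,\,0.9$, respectively.

Let $x$ have value $\pi$. At depth $0$ modulo $3$, divide $\pi$ equally among the children; then (b) is clear at $x$. At the other depths, $|\pi|\le2\tau-1.1$. We seek a flow in $J_x$ with capacities $9/r$ whose boundary is $-\pi$ at the parent (if there is one), as prescribed on $S^+\cup S^-$, and in $[-\tau,\tau]$ at the other children. The lower bounds on a set $Z$ sum to at most
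\[
|\pi|+(1.1+\tau)|S^+\cap Z|-\tau|W\cap Z|.
\]
For proper $Z$ this is at most $0.7+8d(Z)/r\le9d(Z)/r$. For $Z=V(J_x)$ it is at most $|\pi|-\frac m3(2\tau-1.1)\le0$. The upper bounds are symmetric, so Theorem \ref{hoff} gives the flow. Its boundary supplies the values of the children, and its capacities give (b).
\end{proof}

Extend $q$ by zero to the even vertices.

\begin{claim}\label{qcut}
$|q(Y)|\le700j(Y)$ for every proper set $Y$ of $H_1$.
\end{claim}

\begin{proof}
If $j(Y)\le3$, then $Y\in\mathcal O_1$ or one side has at most three odd vertices, so $|q(Y)|\le4$. For $j(Y)\ge4$ we prove $|q(Y)|\le700(j(Y)-3)-1$ by induction on $j(Y)$.

Consider $X\in\mathcal O_1$ such that all corners of $X$ and $Y$ meet $T$. Suppose that two opposite corners $A,C$ have excess at least $4$. By \eqref{corner}, both have smaller excess than $Y$, and
\[
|q(Y)|\le|q(A)|+|q(C)|+|q(X)|\le700(j(A)+j(C)-6)-1\le700(j(Y)-3)-1.
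\]
Otherwise two adjacent corners have excess at most $3$. If their union is $Y$ or its complement, then $|q(Y)|\le8$ and we are done. If their union is $X$ or its complement, then one of them has excess $2$ and is a thick pair, and the other has excess $3$. The $k+1$ edges between them belong to $\delta(Y)$. We may assume that this last case occurs for every such $X$.

Let $U$ be the union of the thick pairs incident to at least $k+1$ edges of $\delta(Y)$. A vertex lies in at most two thick pairs, so $|U|\le8d(Y)/(k+1)\le16d(Y)/r$. By our assumption, each edge of $\mathcal T$ has a side whose leaves outside $U$ are not split by $Y$. Direct the edge away from such a side, and direct pendant edges away from their leaves. At a sink, which is an inner node, we find a union $Z$ of branches that agrees with $Y$ on $T-U$. As $d_{H^*}(Z)\le d(Y)+r|U|\le17d(Y)$, Claim \ref{qvec}(b) gives
\[
|q(Y)|\le9d_{H^*}(Z)/r+1.1|U|\le171d(Y)/r\le171j(Y)\le700(j(Y)-3)-1.\qedhere
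\]
\end{proof}

Put $\mu=\eta/700$. Take a partition of $T$ into $\lceil10/\mu\rceil$ classes with as few edges of $H^*$ inside classes as possible. Then each vertex has at most $\mu r/10$ edges to its own class. Refine the coloring of Claim \ref{qvec} by this partition.

Given $S^+,S^-\subseteq T$, send $1/r$ along every arc of $H^*$ that leaves $S^+$ or enters $S^-$, and let $p_0$ be the boundary of this flow. We have $|p_0(Z)|\le d_{H^*}(Z)/r$ for all $Z$, and $\pm p_0(v)\in[1-\mu/10,1]$ for $v\in S^\pm$. So the values in Claim \ref{qvec} can be prescribed in such a way that
\[
p=(1-\mu)p_0+\mu q
\]
equals $\pm1$ on $S^\pm$. Moreover $|p(v)|\le1$ for all $v$, and each $X\in\mathcal O_1$ satisfies
\[
|p(X\cap T)|\le(1-\mu)(1+2/r)+0.9\mu\le1-4/r.
\]
Apply Proposition \ref{round} to $(p+1)/2$ in $H^*$, and put $b=2a-1$ on $T$ and $b=0$ elsewhere. Then $|b(Z)-p(Z)|<2d_{H^*}(Z)/r$ for proper $Z\subseteq T$. By parity, $b$ is $\pm1$ on $T$, it has the prescribed signs, and $|b(X)|=1$ for $X\in\mathcal O_1$. By Claim \ref{qcut}, every proper set of $H_1$ satisfies
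\begin{equation}\label{three}
|b(Y)|\le3d(Y)/r+\eta j(Y).
\end{equation}
If $|T|\le2$, a vector with all these properties exists trivially once the vertices of $T$ have different colors.

This $b$ is clean on $H_1$. For $j(Y)\ge4$, \eqref{three} gives $|b(Y)|<j(Y)$, so $\rho(Y)>k$. For $j(Y)=3$, either $|b(Y)|=1$ or one side is a set of three terminals. For $j(Y)\le2$, one side is a singleton or a thick pair. In each case the definition is satisfied.

We return to $H$. Use two new colors, one on each vertex of every link. Give the two vertices of each link the values $1$ and $-1$, in a way that respects $S^+$ and $S^-$. Suppose that $Y$ splits $m$ links. Then $m\le d(Y)/k$, and removing their vertices from $Y$ raises $d(Y)$ by at most $m$. Hence \eqref{three} gives $|b(Y)|\le m+3(d(Y)+m)/r+\eta(j(Y)+m)$, which implies \eqref{six}.

We check cleanliness by induction on $m$, the case $m=0$ being done. Let $\rho(Y)\le k$. Then $b(Y)\ge j(Y)$, so $j(Y)\le7$ by \eqref{six}. Let $\{w,w'\}$ be a link with $w\in Y$ and $w'\notin Y$. By Claim \ref{link}, and replacing $(Y,b)$ by $(V-Y,-b)$ if necessary, we may assume $d(w,Y-w)\le k$. The case $Y=\{w\}$ is trivial. Otherwise \eqref{sub} gives $\rho(Y)\ge\rho(Y-w)+\rho(w)-k$, so by induction all three values are $k$. Thus $w$ is positive. As $w$ lies in the complement of $Y-w$, induction shows that $Y-w$ consists of positive terminals, and so does $Y$.

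Finally, suppose that $b$ is polar. Then $|P|=|Q|=j(P)\le7$ and $d(P,Q)\le k+6$. If there is no link, then $j(P)\le3$ by \eqref{three}, which is the case excluded at the start. So let $B$ be a link with sets $A,C$, where $z\notin A$. Since $P$ splits $B$, it does not split $A$, by \eqref{split}. Hence $|A|=|b(A\cup B)|$, and this is $1$ by cleanliness. So $A$ is a single terminal, contradicting $j(A)=3$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{clean}]
If $V-z$ is a singleton, take $b=0$. Otherwise let $\mathcal F$ be a maximal laminar family of subsets of $V-z$ that have excess $2$ and are neither singletons nor thick pairs. It contains $V-z$. The \emph{children} of $X\in\mathcal F$ are the maximal members strictly inside $X$, and the \emph{own} vertices of $X$ are those in no child. The \emph{cell} $H_X$ arises by contracting each child to a vertex and $V-X$ to the root. By maximality, every cell is an irreducible rooted graph.

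\begin{claim}\label{evenglue}
Choose in each cell a clean non-polar imbalance that vanishes at the root and at the children. The values at the own vertices, together with $b(z)=0$, form a clean imbalance $b$ of $H$.
\end{claim}

\begin{proof}
Let $A$ be a set of non-root vertices of a cell with $\rho(A)=k$. At most $k$ edges join $A$ to the root. Otherwise, by \eqref{sub}, the set $Q$ of the remaining non-root vertices would have $\rho_{-b}(Q)\le k$, and the imbalance would be polar.

We expand the members of $\mathcal F$ one at a time, from the top. Suppose that the imbalance is clean before $X$ is expanded to its cell. By the symmetry between $b$ and $-b$, it suffices to consider a set $Y$ that avoids $z$ and crosses $X$. As $\rho(X\cup Y)\ge k+1=\rho(X)$, \eqref{sub} gives $\rho(Y)\ge\rho(X\cap Y)$. So we may assume $\rho(X\cap Y)=k$. Then $X\cap Y$ consists of positive terminals and $d(X\cap Y,Y-X)\le k$. Now \eqref{sub} gives $\rho(Y)\ge\rho(Y-X)\ge k$, and equality forces $Y-X$ to consist of positive terminals.
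\end{proof}

Arbitrary choices in the cells need not add up to a thin imbalance. We therefore construct one background imbalance $b_0$ and change it only in a sparse set of cells.

Let $H^+$ consist of $r$ copies of each edge of $H$ together with the graphs $H_X^*$ of Proposition \ref{reg}, for all cells with odd vertices. It is $r(r+1)$-edge-connected, since each terminal has degree $r^2+r$. Apply Proposition \ref{round} in $H^+$ to half the degree vector of $H$, and put $b_0(v)=2a(v)-d_H(v)$. This is an imbalance of $H$ with
\begin{equation}\label{back}
|b_0(Y)|<\frac{2d_{H^+}(Y)}{r(r+1)}\quad\text{for every proper }Y.
\end{equation}
By parity, $b_0$ vanishes on the members of $\mathcal F$ and on the vertices of degree $r+1$. A proper set $Y$ of a cell has $d_{H^+}(Y)\le(r+1)d(Y)$, so $|b_0(Y)|<2d(Y)/r$. Hence $b_0$ is $\pm1$ on terminals, and $|b_0(Y)|<j(Y)$ if $j(Y)\ge3$. So $b_0$ is clean on each cell. It is non-polar on each cell with a child, because a child is not a terminal.

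If $X'$ is a child of $X$, we call $(X,X')$ a \emph{step} and $X-X'$ its \emph{layer}. The step is \emph{narrow} if its layer has a partition into two nonempty sets joined by at most $k/10$ edges. The \emph{rank} of $X$ is the number of narrow steps on the way from $V-z$ down to $X$. Put $M=10^6$. Color each odd vertex by its color from Lemma \ref{irr} in its cell and by the rank of that cell modulo $M$.

Let $S^+,S^-$ be disjoint monochromatic sets. Call $X$ \emph{active} if it has no child or if its rank has one of the at most two residues used by $S^+\cup S^-$. In the active cells use Lemma \ref{irr}, and in the others use $b_0$. Claim \ref{evenglue} gives a clean imbalance $b$ that equals $\pm1$ on $S^\pm$.

\begin{claim}\label{thin}
The imbalance $b$ is $\frac1{2000}$-thin.
\end{claim}

\begin{proof}
Write $b-b_0=\sum_Xq_X$, where $X$ runs over the active sets and $q_X$ is supported on the own vertices of $X$. Each $q_X$ has sum zero, and $|q_X(Z)|\le8d(Z)/r+\eta j(Z)$ for the proper sets $Z$ of $H_X$.

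Fix a nonempty $Y\subseteq V-z$ and put $D=d(Y)$. The members of $\mathcal F$ split by $Y$ form a rooted tree, with at most $D/k$ leaves by \eqref{split}. For such a member $X$, let $m_X$ be the number of its split children, $\Lambda_X$ the set obtained from $X$ by removing them, and $w_X$ the number of edges of $\delta(Y)$ inside $\Lambda_X$. The sets $\Lambda_X$ are disjoint, so $\sum w_X\le D$. Unless $Y$ splits both $X$ and $\Lambda_X$, we have $q_X(Y)=0$ and no edge of $H_X^*$ leaves $Y$. For each remaining $X$ we choose a set $Z_X$ of the cell that agrees with $Y$ on the own vertices.

If $m_X\ne1$, put $Z_X=Y\cap\Lambda_X$. Then $d(Z_X)\le w_X+(m_X+1)(r+1)$. The numbers $m_X+1$ of these members sum to at most $4D/k$, so the numbers $d(Z_X)$ sum to at most $10D$.

If $m_X=1$, call $X$ \emph{effective}, let $X'$ be its split child, and put $Z_X=X'\cup(Y\cap\Lambda_X)$. The excesses of $Z_X$ and $X'\cup(\Lambda_X-Y)$ sum to $4+2w_X$, and each is at least $3$ since the cell is irreducible. Hence
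\begin{equation}\label{eff}
w_X\ge1,\qquad j(Z_X)\le2w_X+1\le3w_X,\qquad d(Z_X)\le r+2w_X.
\end{equation}
It follows that $d_{H^+}(Y)\le rD+10D+(r+2)D$, so $|b_0(Y)|\le5D/r$ by \eqref{back}. If $n_0$ is the number of active effective sets, we obtain
\begin{equation}\label{total}
|b(Y)|\le(101/r+13\eta)D+8n_0.
\end{equation}

It remains to bound $n_0$. If $X$ is effective and $(X,X')$ is not narrow, then $w_X>k/10$, so there are at most $10D/k$ such sets. The split members with $m_X=1$ form at most $2D/k$ descending paths. Fix a residue. On one of the paths, let $X_1\supset X_2$ be consecutive among the effective sets whose step is narrow and whose rank has this residue. We show that at least $M$ edges of $\delta(Y)$ lie inside $\Lambda=X_1-X_2'$.

Suppose not. There are at least $M$ narrow steps from $X_1$ to $X_2$. By \eqref{eff}, the layer $\Lambda_0$ of one of them is not split by $Y$. As this step is narrow, $d(\Lambda_0)\ge2r-k/5$. So the two cuts bounding $\Lambda_0$ have at most $k/10+1$ edges in common. Divide $\Lambda$ into three parts: the vertices on the same side of $\delta(Y)$ as $\Lambda_0$, the other vertices above $\Lambda_0$, and the other vertices below $\Lambda_0$. All are nonempty, because $X_1$ and $X_2$ are effective. At most $M+k/10+1$ edges join different parts. Therefore $3r\le2(r+1)+2(M+k/10+1)$, a contradiction.

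For a fixed residue, each edge lies inside at most two of the sets $\Lambda$. Thus $n_0\le10D/k+2(2D/k+2D/M)$, and \eqref{total} gives $|b(Y)|\le D/2000$.
\end{proof}

The terminals induce a graph of maximum degree at most $r$. Label them with binary words of length $\lceil\log_2(r+1)\rceil$ so that adjacent terminals have different labels. For each ordered pair of colors, each position and each bit, let $S^+$ be the terminals of the first color having this bit in this position. Let $S^-$ be the terminals of the second color having the other bit there. This yields $O(\log k)$ clean thin imbalances. For each arc $uv$, one of them makes $u$ positive if it is a terminal and $v$ negative if it is a terminal. By cleanliness, $uv$ is good for it.
\end{proof}

\subsection{Removing an auxiliary edge}

We shall apply Theorem \ref{clean} after adding one edge. The next lemma removes this edge again.

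\begin{lemma}\label{aux}
Let $H$ be $r$-edge-connected, $s$ a terminal and $t\ne s$ a vertex such that $H+st$ is essentially $(2k+2)$-edge-connected. Then $H+st$ is a rooted graph with root $s$. Let $c$ be a clean $\frac1{2000}$-thin imbalance of it. Then $c^\pm=c\pm(\chi_s-\chi_t)$ are feasible $\frac1{1000}$-thin imbalances of $H$, with $c^\pm(s)=\pm1$. Each arc of $H$ that is good for $c$ is good for $c^+$ or for $c^-$. Moreover, $\rho_{c^+}(Y)=\rho_c(Y)$ whenever $s\notin Y$.
\end{lemma}

\begin{proof}
Neither $s$ nor $t$ is a terminal of $H+st$. So this graph is rooted, and $\rho_c(Y)\ge k+1$ whenever $Y$ contains exactly one of $s,t$. In particular $c(s)=0$. We have $\rho_{c^+}(Y)=\rho_c(Y)-1$ if $s\in Y$ and $t\notin Y$, and $\rho_{c^+}(Y)=\rho_c(Y)$ otherwise. The same holds for $c^-$ with $s$ and $t$ exchanged. This gives feasibility, and thinness holds because $k$ is large.

Suppose that an arc is good for $c$ but for neither of $c^\pm$. Then it enters sets $Y_1,Y_2$ with $\rho_c(Y_i)=k+1$, $s\in Y_1-Y_2$ and $t\in Y_2-Y_1$. It also enters $Y_1\cap Y_2$ and $Y_1\cup Y_2$. Because of the edge $st$, \eqref{sub} gives $2k+2\ge2k+3$, a contradiction.
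\end{proof}

\begin{proof}[Proof of Theorem \ref{ess}]
If $G$ has no terminal, then $f_k(G)=1$ by Theorem \ref{nw}. Otherwise choose a terminal $s$ and any $t\ne s$. By Theorem \ref{clean} and Lemma \ref{aux}, each arc is good for one of $O(\log k)$ feasible $\frac1{1000}$-thin imbalances. By Theorem \ref{hoff}, each of them is the boundary of a fractional orientation in which all arcs are usable. Proposition \ref{twenty} gives the upper bound.

In $K_{2k+2}$ all vertices are terminals, and a deletable arc goes from a positive to a negative vertex. So any two vertices have different signs in one of the orientations, and at least $\log_2(2k+2)$ orientations are needed.
\end{proof}

\section{$(2k+1)$-edge-connected graphs}\label{secgen}

We now prove Theorem \ref{upper}. We decompose the graph along its minimum cuts, show that many edges of a minimum cut can be made good on one side, and combine the two sides by an edge-coloring argument. We then turn good arcs into deletable ones. Put $\beta=\log_32$ and $\kappa=1/\beta=\log_23$.

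\subsection{The tree of minimum cuts}

Let $G$ be $r$-edge-connected. Add vertices $s_0,s_1$, join $s_0$ to $s_1$ by $r$ parallel edges, and join $s_1$ to one vertex of $G$ by $r$ parallel edges. It suffices to make the edges of $G$ deletable in orientations of the resulting graph $G'=(V',E')$, since the new edges can be contracted afterwards.

Let $\mathcal L$ be the family of sets $X\subseteq V'-s_0$ with $d(X)=r$. It is laminar. Indeed, by \eqref{corner} all corners of two crossing members would have excess $1$, which contradicts parity. Its largest member is $X_0=V'-s_0$, whose only child is $V(G)$. The \emph{piece} $G_X$ of $X\in\mathcal L$ arises by contracting each child of $X$ to a vertex and $V'-X$ to a terminal $s$. Every piece is essentially $(2k+2)$-edge-connected. By Proposition \ref{glue}, feasibility and goodness can be checked in the pieces. By Theorem \ref{nw}, every contraction of $G'$ has a feasible imbalance, and its sign at one terminal can be chosen freely.

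We use a weighted variant of the heavy path decomposition of Sleator and Tarjan \cite{ST}.

\begin{lemma}\label{heavy}
One can declare one child of each member of $\mathcal L-\{X_0\}$ with children \emph{heavy}, and all other members of $\mathcal L-\{X_0\}$ \emph{light}, so that each edge lies in $\delta(X)$ for at most $L=\lfloor\log_{3/2}(2r+1)\rfloor$ light sets $X$.
\end{lemma}

\begin{proof}
We work from the top. For $e\in\delta(X)$, let $\ell(e,X)$ count the light sets $X'\supseteq X$ with $e\in\delta(X')$. Give $e$ the weight $(3/2)^{\ell(e,X)}-1$, and let $\Phi(X)$ be the total weight of $\delta(X)$. Thus $\Phi(X_0)=0$. As the heavy child choose a child $X'$ for which $\delta(X)\cap\delta(X')$ has maximum weight. Then $\Phi(X')\le\Phi(X)$ for the heavy child, and $\Phi(X')\le\frac34\Phi(X)+\frac r2$ for a light child. Hence $\Phi\le2r$ throughout, which proves the bound.
\end{proof}

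\subsection{The edges of a minimum cut}

For $X\in\mathcal L$, let $s$ be the contracted vertex of $G'/(V'-X)$. A set $E_0\subseteq\delta(X)$ is \emph{carried} by $X$ if this graph has a feasible imbalance $b$ with $b(s)=1$ for which all edges of $E_0$, directed away from $s$, are good. The opposite arcs are then good for $-b$. Subsets of carried sets are carried.

\begin{lemma}\label{oneside}
For all weights $w\ge0$ on $\delta(X)$, some set carried by $X$ has weight at least $\|w\|_\kappa=(\sum_ew_e^\kappa)^{1/\kappa}$. In particular, any $m$ edges of $\delta(X)$ include a carried set of size at least $m^\beta$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. A singleton carries all of $\delta(X)$. Otherwise, for each vertex $y\ne s$ of $G_X$, let $a_y$ be the $\kappa$-norm of the weights of the edges between $s$ and $y$. Then $\|a\|_\kappa=\|w\|_\kappa$. Let $a_1\ge a_2\ge\cdots$ be these numbers, let $A$ be their sum, and let $t$ be a vertex with $a_t=a_1$.

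By Theorem \ref{clean}, $G_X+st$ has a clean thin imbalance $c$. Let $R^\pm$ be the set of vertices other than $s$ that are not positive terminals of $G_X+st$ for $\pm c$. By Lemma \ref{aux}, all arcs from $s$ to $R^\pm$ are good for the imbalance $\chi_s-\chi_t\pm c$ of $G_X$, and the children in $R^\pm$ are negative. Apply induction in each such child to the weights of its edges from $s$, and use any feasible imbalance of the right sign in the other children. Proposition \ref{glue} gives a carried set of weight at least $a(R^\pm)$.

The sets $R^+$ and $R^-$ both contain $t$, and together they contain all vertices but $s$. So one of them has weight at least $\max\{a_1+a_2,(A+a_1)/2\}$. We may assume that this maximum is $1$. Then
\[
\|a\|_\kappa^\kappa\le a_1^\kappa+2(1-a_1)\min\{a_1,1-a_1\}^{\kappa-1}.
\]
For $a_1\ge\frac12$, the right side is convex in $a_1$ and equals $1$ at $\frac12$ and at $1$. For $a_1\le\frac12$, it equals $a_1^{\kappa-1}(2-a_1)$, which is increasing. Hence $\|a\|_\kappa\le1$.
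\end{proof}

\begin{lemma}\label{twoside}
Let $\Gamma$ be a bipartite graph of maximum degree at most $r$. At each vertex let a family of sets of incident edges be given that is closed under taking subsets. Suppose that any $m$ edges at a vertex include a member of its family of size at least $m^\beta$. Then $E(\Gamma)$ can be partitioned into $O(r^{1-\beta^2}\log r)$ classes such that, at every vertex, the edges of each class form a member of its family.
\end{lemma}

\begin{proof}
Any $m$ edges at a vertex can be partitioned into at most $3m^{1-\beta}$ members of size at most $\lceil m^\beta\rceil$. Indeed, removing a member of size $\lceil m^\beta\rceil$ lowers $m^{1-\beta}$ by at least $1-\beta>\frac13$.

Do this at each left vertex. Give the resulting sets distinct colors among $n=\lceil3r^{1-\beta}\rceil$ colors, and apply a uniformly random cyclic shift to the colors, independently at each left vertex. The number of edges of a given color at a given right vertex is a sum of independent variables in $[0,2r^\beta]$, with mean at most $r^\beta$. If $\xi$ is this sum divided by $2r^\beta$, then $\mathbb E\,\mathrm e^{\xi}\le\mathrm e^{(\mathrm e-1)/2}<3$. So the sum exceeds $10r^\beta\ln r$ with probability at most $3r^{-5}$. Each such event shares variables with at most $r^2n\le r^3$ others, and the local lemma avoids them all.

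Now, at each right vertex, partition each color class into $O((r^\beta\log r)^{1-\beta})$ members and number them. Classify the edges by color and number. As $1-\beta+\beta(1-\beta)=1-\beta^2$, the lemma follows.
\end{proof}

\subsection{Extending fractional orientations}

The next lemma shows that values already fixed on a minimum cut restrict the usable arcs inside it in only one of two ways.

\begin{lemma}\label{ext}
Let $H=(V,E)$ be $r$-edge-connected and $s$ a terminal. Let $\theta$ be a flow on the edges at $s$ with $|\theta|\le1$ and $\partial\theta(s)=\pm1$, and let $b$ be feasible with $b(s)=\partial\theta(s)$.
\begin{itemize}
\item[(a)] The flow $\theta$ extends to a fractional orientation of $H$ with boundary $b$.
\item[(b)] There are a linear order of $V-s$ depending only on $H$, and a direction (forward or backward) depending only on $H$ and $\theta$, with the following property. If $b$ is $\frac1{100}$-thin, the extension can be chosen so that all arcs of $H-s$ in this direction are usable.
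\end{itemize}
\end{lemma}

\begin{proof}
For $Y\subseteq V-s$, let $\theta(Y)$ be the flow from $s$ to $Y$, and put $d'(Y)=d_{H-s}(Y)$ and $m(Y)=(\theta(Y)+d(s,Y))/2$. Then
\[
\theta(Y)\le m(Y)\le\min\{d(s,Y),\,(r+b(s))/2\}\le k+1.
\]

(a) By Theorem \ref{hoff} we need $b(Y)+\theta(Y)\le d'(Y)$, that is, $m(Y)\le\rho(Y)$. This can fail only if $b(s)=1$, $\rho(Y)=k$ and $d(s,Y)>k$. But then $Y\ne V-s$, and $\rho(Y+s)=2k-d(s,Y)<k$, a contradiction.

(b) Call a bipartition of $V-s$ \emph{cheap} if at most $1.2k$ edges join its parts. Two cheap bipartitions do not cross, since otherwise $4r\le r+4.8k$. Each part of a cheap bipartition sends more than $0.8k$ edges to $s$, so no three such parts are pairwise disjoint. Hence the tree representing the cheap bipartitions is a path. We order $V-s$ so that all their parts are initial or final segments.

Call a nonempty $Y\subsetneq V-s$ \emph{critical} if $\theta(Y)>0.85d'(Y)$. Then $d'(Y)\le1.2k$, so $Y$ is such a segment. Also $\theta(Y)>0.85k$, by \eqref{split}. If $Y_1$ is an initial and $Y_2$ a final segment, they are disjoint or cover $V-s$, so $\theta(Y_1)+\theta(Y_2)\le k+2$. Thus they are not both critical. By symmetry, assume that all critical sets are initial segments.

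Give capacity $1$ to the forward arcs and $0.9$ to the backward arcs. All arcs leaving a critical set are forward, so the condition of Theorem \ref{hoff} holds for it by (a). Any other nonempty $Y\subsetneq V-s$ has $d(Y)\le4d'(Y)$, and so $b(Y)+\theta(Y)\le0.89d'(Y)$. Hence the flow exists, and all forward arcs are usable in it.
\end{proof}

\subsection{Combining the pieces}

\begin{proof}[Proof of Theorem \ref{upper}]
The \emph{chain} of a light set $X$ consists of $X$, its heavy child, the heavy child of that set, and so on. The light children of its members are its \emph{ports}. The \emph{chain graph} arises from $G'$ by contracting $V'-X$ to $s$ and each port to a vertex. Let $t$ be a vertex in the last member of the chain. Every nontrivial cut of size $r$ in the chain graph separates $s$ from $t$. So Theorem \ref{clean} and Lemma \ref{aux} apply. They give $n=O(\log k)$ pairs $c_i^\pm$ of feasible $\frac1{1000}$-thin imbalances with $c_i^\pm(s)=\pm1$, such that each arc of the chain graph is good for one of them. By repeating pairs, we use the same $n$ for all chains.

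Let $X\in\mathcal L$ have a light child. Its \emph{block} arises from $G_X$ by expanding each light child to its chain graph. An edge or arc of one of these chain graphs is \emph{inner} if it avoids the vertex $s$ of that graph. Every edge of $G$ is inner in some block: consider the smallest member of $\mathcal L$ containing both its ends.

A \emph{plan} for the block consists of a feasible $\frac1{100}$-thin imbalance of the block and, for each port $Z$, a feasible imbalance of $G'/(V'-Z)$ with the same total on $Z$. It \emph{serves} an inner arc if this arc is good, for the induced imbalances, in all pieces in which it appears.

\begin{claim}\label{plans}
There is a number $\Pi=O(k^\gamma\log^2k)$ such that, for each block and each sign at its vertex $s$, some $\Pi$ plans with this sign together serve all inner arcs.
\end{claim}

\begin{proof}
Negating a plan reverses the arcs it serves, so we may assume that the sign is positive. Let $t$ be the heavy child of $X$, or $s_1$ if $X=X_0$. Take a clean thin imbalance $c$ of $G_X+st$. By Lemma \ref{aux}, the two imbalances $\chi_s-\chi_t\pm c$ of $G_X$ are feasible and $\frac1{1000}$-thin. Each light child is positive in one and negative in the other. Choose one of the two and an index $i\le n$, and use in each chain graph whichever of $c_i^\pm$ has the matching sign. By Proposition \ref{glue}, we get $2n$ feasible imbalances of the block, and each inner arc is good for one of them.

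They are $\frac1{100}$-thin. Indeed, suppose that a set $Y$ avoiding $s$ splits $m$ light children, so that $m\le d(Y)/k$. Divide $Y$ into its intersections with these children and the rest. The cuts of these parts have total size at most $2d(Y)+2mr\le8d(Y)$, and each part is a set of $G_X$ or of a chain graph.

Fix one of the $2n$ imbalances and consider its good inner arcs. A positive port can only be the tail of such an arc, and a negative port can only be the head. Replace each end that is not a port by a private vertex of degree one. The arcs now form a bipartite graph of maximum degree at most $r$. By Lemmas \ref{oneside} and \ref{twoside}, they fall into $O(k^\gamma\log k)$ classes, each of which is carried at every port. Each class is served by one plan.
\end{proof}

The \emph{level} of $X\in\mathcal L$ is the number of light sets containing it, including $X$ itself if it is light. If $X$ has level $\ell$, the chains of its block have level $\ell+1$. By Lemma \ref{heavy}, its inner edges appear only in pieces of levels $\ell+1,\dots,\ell+L+1$.

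Fix a residue modulo $L+2$, and call the blocks of the sets whose level has this residue \emph{selected}. We construct $4\Pi$ fractional orientations of $G'$ simultaneously, moving down $\mathcal L$. All start with the value $1/r$ on the arcs from $s_0$ to $s_1$. When we reach a set $X$, they are already defined on $\delta(X)$, with total $\pm1$, and not yet inside $X$.

Suppose that $X$ has a selected block. Each of the $4\Pi$ flows determines a sign at $s$ and a direction in Lemma \ref{ext}(b), applied to the block. Some $\Pi$ of the flows agree in both respects. Assign to them the plans of Claim \ref{plans}, and extend them over the block by Lemma \ref{ext}(b). Extend the others by Lemma \ref{ext}(a), with any feasible imbalance of the right sign. Then continue with the ports and the heavy child of $X$. Each inner edge has an arc in the common direction. This arc is usable in all $\Pi$ flows, and it is served by the plan of one of them.

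Suppose that $X$ has no selected block. Then extend each flow over $G_X$ by Lemma \ref{ext}(a) and continue with the children. If $X$ lies in a port of a selected block at most $L+1$ levels above it, and the flow received a plan there, use the imbalance that this plan induces on $G_X$. Otherwise use any feasible imbalance of the right sign. These instructions do not conflict, because a selected block inside a port of another one is at least $L+2$ levels below it.

By Proposition \ref{glue}, the boundaries of the resulting flows are feasible imbalances of $G'$. Each inner edge of a selected block has an arc that is both good and usable for one of the flows. Apply Proposition \ref{twenty}, and do this for all residues. Every edge of $G$ becomes deletable in one of
\[
20\cdot4\Pi\cdot(L+2)=O(k^\gamma\log^3k)
\]
orientations.
\end{proof}

\section{The lower bound}\label{seclow}

The graphs for Theorem \ref{lower} consist of two ternary trees of minimum cuts whose leaves are matched at random.

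\subsection{Two ternary trees}

Call a set of leaves of a rooted ternary tree \emph{binary} if there is no node such that the set meets all three subtrees below it. Subsets of binary sets are binary.

\begin{lemma}\label{trees}
Let $n=3^h$. There are two complete ternary trees of depth $h$ on the same $n$ leaves such that every set that is binary in both has size $O(n^{1-\alpha})$.
\end{lemma}

\begin{proof}
Let $g$ be the least integer with $(9/2)^g>64n$, and put $m=2^g=O(n^{1-\alpha})$. We may assume that $h$ is large, so that $g\le h$. Put $x=3^{g-h}/2$. Let $A_i$ be the sum of $x^{|S|}$ over the nonempty binary sets $S$ of the complete ternary tree of depth $i$. Then $A_0=x$ and $A_{i+1}=3A_i+3A_i^2$, which implies
\[
\frac1{A_{i+1}}+\frac12\ge\frac13\Bigl(\frac1{A_i}+\frac12\Bigr)
\qquad\text{and}\qquad
3A_{i+1}+\frac32\le\Bigl(3A_i+\frac32\Bigr)^2.
\]
The first inequality gives $A_{h-g}\le\frac23$, and the second then gives $A_h\le4^m$. So there are at most $4^mx^{-m}=(8\cdot3^{h-g})^m$ binary sets of size $m$.

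Identify the leaves of two trees by a uniformly random bijection. The expected number of sets of size $m$ that are binary in both is at most
\[
\frac{(8\cdot3^{h-g})^{2m}}{\binom nm}\le\Bigl(64\cdot9^{h-g}\cdot\frac mn\Bigr)^m=\bigl(64n(2/9)^g\bigr)^m<1.
\]
Hence for some bijection there is no such set.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{lower}]
Write $r=2k+1=a_1+a_2+a_3$ with $a_i\in\{\lfloor r/3\rfloor,\lceil r/3\rceil\}$, so that $a_i\le k$. To \emph{expand} a vertex of degree $r$, replace it by $v_1,v_2,v_3$, attach $a_i$ of its edges to $v_i$, and for each $i$ join the two new vertices other than $v_i$ by $a_i$ parallel edges. The new vertices have degree $r$. Expansion preserves $r$-edge-connectivity. Indeed, if a cut separates $v_i$ from the other two new vertices, then either $v_i$ is alone on its side, or it can be moved across without increasing the cut.

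Choose $n=3^h$ with $n\le r<3n$. Start with two vertices joined by $r$ edges, mark $n$ of these edges, and identify them with the leaves in Lemma \ref{trees}. Expand the first vertex, then the three new vertices, and so on for $h$ rounds, distributing the marked edges according to the first tree. This is possible because $n/3\le\lfloor r/3\rfloor$. Treat the second vertex in the same way with the second tree. We obtain an $r$-regular $r$-edge-connected graph $G$ on $2n\le4k+2$ vertices. Each node of either tree corresponds to a vertex set with a cut of size $r$.

Consider a $k$-arc-connected orientation of $G$. Each cut of size $r$ has $k+1$ arcs in one direction and $k$ in the other, and its deletable arcs are among the former. Let $X$ be the set of a node and $X_1,X_2,X_3$ the sets of its children. Suppose that each $X_i$ contains an end of a deletable marked edge. These three edges lie in $\delta(X)$, so they cross it in the same direction, say outwards. Then each $X_i$ has one more leaving than entering arc. So $X$ has three more, which is impossible.

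Thus the deletable marked edges form a set that is binary in both trees. By Lemma \ref{trees} there are $O(n^{1-\alpha})$ of them, and so $f_k(G)=\Omega(n^\alpha)=\Omega(k^\alpha)$.
\end{proof}

The bound $\Omega(k^\alpha)$ also holds for simple graphs. Replace each vertex by a copy of $K_{r+1}$ and attach its edges to distinct vertices of the copy. The new graph is simple and $r$-edge-connected, and deletable arcs remain deletable when the copies are contracted.

\section{Conclusion}\label{conc}

In the worst case, the number of orientations needed to make every edge of a $(2k+1)$-edge-connected graph deletable lies between $k^{0.539}$ and $k^{0.602}$ for large $k$. Without nontrivial minimum cuts, it is $\Theta(\log k)$. In particular, the question of H\"orsch and Szigeti on a bound independent of $k$ has a negative answer. A gap between the two exponents remains.

\begin{opprob}
Does $\log F(k)/\log k$ converge, and if so, to what limit?
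\end{opprob}

The exponent in Lemma \ref{oneside} is best possible, because a binary set in a complete ternary tree with $n$ leaves has at most $n^\beta$ elements. The gap arises only when the two ends of an edge are combined in Lemma \ref{twoside}. It is already present in the following question, which makes no reference to orientations.

\begin{opprob}
Given two rooted ternary trees on the same $n$ leaves, how large a set that is binary in both can be guaranteed?
\end{opprob}

Treating the trees one after the other gives $n^{\beta^2}=n^{0.398\ldots}$, while Lemma \ref{trees} gives the upper bound $O(n^{0.460\ldots})$.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon, J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BB} J. Bar\'at, Z. L. Bl\'azsik, Improved upper bound on the Frank number of 3-edge-connected graphs, \emph{European J. Combin.} 118 (2024), 103913.

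\bibitem{BT} S. Baum, L. E. Trotter, Integer rounding and polyhedral decomposition for totally unimodular systems, in: \emph{Optimization and Operations Research}, Springer, 1978, 15--23.

\bibitem{DJS} M. DeVos, T. Johnson, P. Seymour, Cut coloring and circuit covering, manuscript.

\bibitem{GMR} J. Goedgebeur, E. M\'a\v{c}ajov\'a, J. Renders, The Frank number and nowhere-zero flows on graphs, arXiv:2305.02133.

\bibitem{Hof} A. J. Hoffman, Some recent applications of the theory of linear inequalities to extremal combinatorial analysis, \emph{Proc. Sympos. Appl. Math.} 10 (1960), 113--127.

\bibitem{HS} F. H\"orsch, Z. Szigeti, Connectivity of orientations of 3-edge-connected graphs, \emph{European J. Combin.} 94 (2021), 103292; arXiv:2012.03259.

\bibitem{Jaf} A. Jafari, The modular Nash--Williams theorem, arXiv:2610.07034.

\bibitem{Kob} Y. Kobayashi, A sharp threshold for reconfiguring $k$-edge-connected orientations by single-edge flips, arXiv:2612.12239.

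\bibitem{Mad} W. Mader, A reduction method for edge-connectivity in graphs, \emph{Ann. Discrete Math.} 3 (1978), 145--164.

\bibitem{NW} C. St. J. A. Nash-Williams, On orientations, connectivity and odd-vertex-pairings in finite graphs, \emph{Canad. J. Math.} 12 (1960), 555--567.

\bibitem{ST} D. D. Sleator, R. E. Tarjan, A data structure for dynamic trees, \emph{J. Comput. System Sci.} 26 (1983), 362--391.

\end{thebibliography}

\end{document}
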